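\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{conventions}{Conventions}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\sK}{\mathsf K}
\newcommand{\sV}{\mathsf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\br}[1]{\langle #1\rangle}
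\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\title{Brill--Noether relations are Pixton's relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pulling back universal Brill--Noether classes along Abel--Jacobi sections produces tautological relations: in degree zero one gets the double ramification cycle, and in negative degree one gets zero. We prove that these relations are linear combinations of Pixton's $3$-spin relations, in every genus and on the whole moduli stack of stable curves. This answers a question of Pagani, Ricolfi and van Zelm. Conversely, we prove that the Brill--Noether relations generate Pixton's ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a nonempty set of markings, and let $\pi$ be the universal curve over $\M_{g,P}$, with sections $\sigma_p$. Fix integers $\ell$ and $d_p$, and consider the line bundle
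\[
L=\omega_\pi^{\ell}\Big(\sum_{p\in P}d_p\sigma_p\Big)\qquad\text{of degree}\qquad d=\ell(2g-2)+\sum_{p}d_p .
\]
For a nondegenerate stability condition $\phi$ of degree $d$, the compactified universal Jacobian of \cite{KP} carries the Brill--Noether classes
\[
\mathsf w^r_d(\phi)=\Delta^{(r+1)}_{g-d+r}\,c(-R^\bullet\pi_*\mathcal L),\qquad\text{where }\Delta^{(p)}_qc=\det(c_{q+j-i})_{1\le i,j\le p}
\]
and $\mathcal L$ is a universal sheaf. Pagani, Ricolfi and van Zelm \cite{PRvZ} introduced their pullbacks $\mathsf Z^r(\phi)$ along the rational section defined by $L$. They computed these by Grothendieck--Riemann--Roch on the open substack $U(\phi)$ where the section is a morphism. Molcho \cite{Mo} then proved that $\mathsf Z^r(\phi)$ is tautological on all of $\M_{g,P}$, and Abreu--Pagani \cite{AbPg} studied the dependence on $\phi$.

Call $\phi$ \emph{small} if $d\le 0$ and $\phi_Y\le k_Y/2$ for every proper subcurve $Y$ of every stable curve, where $k_Y$ is the number of nodes joining $Y$ to its complement. For $d=0$ this says that the trivial bundle is $\phi$-stable. When $\phi$ is small, the classes $\mathsf Z^r(\phi)$ are also known for geometric reasons. If $r=d=0$ one gets the double ramification cycle \cite{HKP}, which is given by Pixton's formula \cite{JPPZ,BHPSS}. In all other cases the Brill--Noether locus is empty.

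Comparing the two answers gives tautological relations. Let $\cS_{g,P}$ be the strata algebra, that is, the algebra of formal linear combinations of decorated stable graphs. Let $\bZ^r(\phi)\in\cS_{g,P}$ be the Riemann--Roch expression for $\mathsf Z^r(\phi)$ (Definition~\ref{def:Z}), and let $\DR\in\cS_{g,P}$ be Pixton's formula. The \emph{Brill--Noether relations} are the elements
\[
\mathbf B^r(\phi)=\begin{cases}\bZ^0(\phi)-\DR&\text{if }r=d=0,\\ \bZ^r(\phi)&\text{otherwise.}\end{cases}
\]
Write $\cP_{g,P}\subset\cS_{g,P}$ for the span of Pixton's relations \cite{Pix,PPZ,Ja2}. In Section~\ref{sec:main} we prove:

\begin{thm}\label{thm1}
For all $g$, $P$, $\ell$, $d_p$, all $r\geq0$ and every small nondegenerate $\phi$, the relation $\mathbf B^r(\phi)$ belongs to $\cP_{g,P}$.
\end{thm}

In \cite[Section~4.3]{PRvZ} it is asked whether the relation for $r=d=0$ follows from Pixton's, first on curves of compact type, and then on all of $\M_{g,P}$ when $L=\cO(\sigma_i-\sigma_j)$. The second case is checked there by computer for $g\le4$. Both questions have a positive answer in every genus (Corollary~\ref{cor:question}). The problem of comparing the global classes with Pixton's relations is raised again in \cite{Mo}.

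In Section~\ref{sec:converse} we prove the converse.

\begin{thm}\label{thm2}
The Brill--Noether relations generate Pixton's relations under products and under pushforward along clutching and forgetful morphisms. The relations $\bZ^0(\phi)$ with $d<0$ already suffice.
\end{thm}

Thus Pixton's relations are exactly the consequences, through Riemann--Roch and these operations, of the fact that for small $\phi$ a $\phi$-stable sheaf of negative degree has no sections.

Theorem~\ref{thm1} cannot be deduced from a general completeness statement, because relations outside $\cP$ have recently been found, in the Chow ring \cite{OAI} and in cohomology \cite{CKPPPS}. The closest earlier results are those of Janda \cite{Ja1} on generically semisimple cohomological field theories, of Clader--Janda \cite{CJ} on the vanishing of Pixton's formula in codimension greater than $g$, and of Genlik--Janda \cite{GJ} on Chiodo's classes and negative spin classes. All of these relations lie in $\cP$. The relation $\bZ^0(\phi)=\DR$ lives in codimension exactly $g$. Moreover, the $\phi$-stable model of $L$ only exists on a blowup of $\M_{g,P}$, and its Chern classes do not form a cohomological field theory.

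We prove both theorems by studying the stationary phase expansions of the function
\[
W=x^N/N+q/x-t\log x .
\]
This is the mirror \cite{MT} of the orbifold projective line used in \cite{CJ}. The associated graph sums are Givental's \cite{Gi}, and the reduction of their poles to the Airy function is Janda's idea \cite{Ja1}. The first new step is to twist these graph sums by a piecewise linear function on the tropical curve, shifting $t$ separately at each vertex, and to show that they stay free of poles modulo $\cP$. The second is that smallness of $\phi$ removes all mixed terms at $q=0$. What remains is the Brill--Noether class for $N=1$, and a class of Chiodo's type \cite{Ch} for general $N$. We pass from the latter to Pixton's formula as in \cite{JPPZ} (see \cite{CH} for the logarithmic setting), by reducing modulo a prime $N$. In the proof of Theorem~\ref{thm2}, the idea of adding points to the line bundle and then forgetting them goes back to Faber \cite{Fa} and Pandharipande--Pixton \cite{PP}.

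\begin{conventions}
We work over $\C$, with rational coefficients. Genus $0$ is allowed. Power series of classes are understood degree by degree. We write $[z^m]$ for the coefficient of $z^m$, and $B_m(a)$ for the Bernoulli polynomials. Whenever $L$ or $\phi$ is present, $P$ contains a distinguished marking $1$.
\end{conventions}

\section{Tautological classes}

\subsection{The strata algebra}

For a stable graph $\Gamma$ of genus $g$ with legs $P$, let $\mathrm V(\Gamma)$, $\mathrm E(\Gamma)$ and $\mathrm H(\Gamma)$ be its vertices, edges and half-edges. Legs count as half-edges, and $P_v$ is the set of half-edges at $v$. Let $A_\Gamma$ be the polynomial ring over $\Q$ in the variables $\kappa_{v,m}$ ($m\ge1$) and $\psi_h$. We set
\[
\kappa_{v,0}=2g_v-2+|P_v|,\qquad \delta_e=-\psi_h-\psi_{h'}\quad\text{for an edge }e=(h,h').
\]
The \emph{strata algebra} $\cS_{g,P}$ is spanned by the symbols $\xi_{\Gamma*}\theta$ with $\theta\in A_\Gamma$, subject only to linearity and to isomorphisms of graphs. Products, pushforwards and pullbacks are given by the usual rules \cite[Appendix~A]{GP}, \cite[Section~1]{Pix}. It is convenient to keep the decorations that vanish for dimension reasons, and to put them in all our ideals. If a forgotten marking lies on a trivalent rational vertex with a decoration of positive degree, the pushforward is zero.

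\begin{definition}
A \emph{system of ideals} $\cI$ is a collection of graded ideals $\cI_{g,P}\subset\cS_{g,P}$, for all stable $(g,P)$, with the following properties. It is invariant under relabelling and closed under forgetful pushforward. It contains $\xi_{\Gamma*}(\bigotimes_v f_v)$ as soon as it contains one $f_v$. It contains all classes of degree greater than $3g-3+|P|$.
\end{definition}

Pixton's relations form a system of ideals $\cP$ \cite[Proposition~1]{Pix}. By \cite{PPZ}, it is the smallest one containing the $3$-spin relations, which we recall in Example~\ref{ex:airy}. Theorem~\ref{thm2} asserts that $\cP$ is also the smallest system containing the classes $\bZ^0(\phi)$ for small $\phi$ of negative degree.

Following Teleman \cite{Te}, we describe classes by their restrictions to open strata. A contraction $c\colon\Gamma\to\Delta$, possibly an isomorphism, induces $c^*\colon A_\Delta\to A_\Gamma$ by $\psi_h\mapsto\psi_h$ and $\kappa_{w,m}\mapsto\sum_{c(v)=w}\kappa_{v,m}$. For $f\in\cS_{g,P}$, let $f_\Gamma\in A_\Gamma$ be the term of $\xi_\Gamma^*f$ with no further edges. The map $f\mapsto f_\Gamma$ is a ring homomorphism, and
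\begin{equation}\label{eq:restr}
(\xi_{\Delta*}\theta)_\Gamma=\sum_{c\colon\Gamma\to\Delta}c^*\Big(\theta\prod_{e\in \mathrm E(\Delta)}\delta_e\Big).
\end{equation}
Call a family $(f_\Gamma)$ \emph{compatible} if $f_\Gamma\equiv c^*f_\Delta$ for every $c\colon\Gamma\to\Delta$, modulo the $\delta_e$ of the contracted edges. Call a set of graphs \emph{open} if it is closed under contraction.

\begin{lemma}\label{lem:restr}
Restriction identifies $\cS_{g,P}$ with the ring of compatible families. If $f_\Gamma=0$ for all $\Gamma$ in an open set $U$, then $f$ is a combination of decorated graphs not in $U$.
\end{lemma}

\begin{proof}
The family \eqref{eq:restr} is compatible. It vanishes unless $\Gamma$ contracts to $\Delta$, and for invariant $\theta$ its value at $\Delta$ is $|\Aut\Delta|\,\theta\prod\delta_e$. This gives injectivity. Given a compatible family, choose $\Delta$ with the fewest edges such that $f_\Delta\ne0$. Then $f_\Delta$ is invariant and divisible by each $\delta_e$, hence by their product. Subtract the corresponding class $\xi_{\Delta*}\theta$ and repeat. This process uses no graph of $U$.
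\end{proof}

We also need forgetful pushforwards in these terms. Let $F\in\cS_{g,P\cup\{*\}}$. For $v\in\mathrm V(\Gamma)$, let $F_v(z)$ be the restriction of $F$ to $\Gamma$ with $*$ placed at $v$, after the substitutions $\psi_*\mapsto z$ and $\kappa_{v,m}\mapsto\kappa_{v,m}+z^m$. For $h\in\mathrm H(\Gamma)$, place $*$ on a new trivalent rational vertex inserted in the leg or edge containing $h$. Let $F_h\in A_\Gamma$ be the restriction of $F$ to this graph, with the variables of the new vertex set to zero.

\begin{lemma}\label{lem:forget}
We have
\[
(\pi_*F)_\Gamma=\sum_{v}\Big(\sum_{m\ge1}\kappa_{v,m-1}[z^m]F_v(z)+\sum_{h\in P_v}\frac{F_v(0)-F_h}{\psi_h}\Big).
\]
\end{lemma}

\begin{proof}
By base change, $\xi_\Gamma^*\pi_*F$ is a sum over the vertex on which $*$ lies, so we may assume that $\Gamma$ has no edges. Let $D_h$ be the divisor where $*$ meets $h$, and pull back the coefficients of $F_v$ along $\pi$. Then $F-F_v(\psi_*)$ vanishes on the graph without edges. It therefore equals $\sum_hD_h\,\pi^*\theta_h$, up to terms that contribute neither to $(\pi_*F)_\Gamma$ nor to any $F_h$. Restricting to $D_h$ gives $F_h=F_v(0)-\psi_h\theta_h$. We conclude using $\pi_*\psi_*^m=\kappa_{m-1}$ and $\pi_*D_h=1$.
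\end{proof}

\subsection{Piecewise classes}

Regard the $\delta_e$ as coordinates on the cone $\mathsf C_\Gamma=\mathbb R_{\ge0}^{\mathrm E(\Gamma)}$ of edge lengths. A \emph{subdivision} is a rational simplicial fan structure on each $\mathsf C_\Gamma$, compatible with the face inclusions given by contractions. It corresponds to a logarithmic modification $\nu$ of $\M_{g,P}$. The maximal cones in $\mathsf C_\Gamma$ are called \emph{chambers}.

A \emph{piecewise class} $f$ consists of an element $f_\tau\in A_\Gamma$ for every $\Gamma$ and every chamber $\tau\subset\mathsf C_\Gamma$, compatible with isomorphisms, such that:
\begin{enumerate}
\item[(a)] if $\tau$ and $\tau'$ share a wall, then $f_\tau-f_{\tau'}$ is divisible by its equation;
\item[(b)] if $c\colon\Gamma\to\Delta$ contracts one edge $e$, and the chamber $\tau'\subset\mathsf C_\Delta$ is a facet of $\tau$, then $f_\tau\equiv c^*f_{\tau'}$ modulo $\delta_e$.
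\end{enumerate}
Write $\tau=\{y_{\tau,1},\dots,y_{\tau,k}\ge0\}$, where the linear forms $y_{\tau,i}$ have determinant $\pm1$ with respect to the $\delta_e$. The pushforward is given by Brion's formula \cite{Br}:
\begin{equation}\label{eq:brion}
(\nu_*f)_\Gamma=\prod_{e}\delta_e\cdot\sum_{\tau\subset\mathsf C_\Gamma}\frac{f_\tau}{y_{\tau,1}\cdots y_{\tau,k}} .
\end{equation}

\begin{lemma}\label{lem:brion}
If \textup{(a)} holds on $\mathsf C_\Gamma$, then \eqref{eq:brion} is a polynomial. Its value at $\delta_e=0$ is given by the same formula on that face. Hence $\nu_*$ maps piecewise classes to $\cS_{g,P}$. It preserves degrees, and $\nu_*1=1$.
\end{lemma}

\begin{proof}
The poles along interior walls cancel in pairs by (a), and those along the coordinate hyperplanes are cancelled by $\prod\delta_e$. At $\delta_e=0$ only the chambers with a facet in that face survive, which gives the second claim. Compatibility now follows from (b). Finally, $\nu_*1$ has degree $0$ and equals $1$ on the graph without edges.
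\end{proof}

The same definitions and proof apply to elements of free $A_\Gamma$-modules equipped with maps $c^*$.

\subsection{Twists and their Chern classes}

Put $a_p=\ell-d_p$, so that $L=\omega_{\log}^\ell(-\sum a_p\sigma_p)$. The degree of $L$ at a vertex $v$ is $\deg_v=\ell\kappa_{v,0}-\sum_{p\in P\cap P_v}a_p$.

\begin{definition}
A \emph{twist} $\alpha$ consists of a subdivision and of continuous functions $\alpha_v$ on $\mathsf C_\Gamma$, for all $\Gamma$ and $v\in\mathrm V(\Gamma)$. They are rational and linear on chambers, and $\alpha_v=\alpha_{c(v)}$ on the face given by a contraction $c$. We require that, for each chamber and each edge $e=(h,h')$ from $v$ to $v'$, there are integers $a_h$ and $a_{h'}=1-a_h$ with
\begin{equation}\label{eq:slope}
(a_h-1)\delta_e\le\alpha_v-\alpha_{v'}\le a_h\delta_e .
\end{equation}
The integer $a_h$ is unique unless $\alpha_v-\alpha_{v'}=s\delta_e$ for an integer $s$. In that case we say that $h$ has \emph{slope} $s$, and $a_h\in\{s,s+1\}$. Let $\bar a_h$ be the largest allowed value.

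The twist is \emph{admissible} for $L$ if $d\le0$ and if, on every chamber,
\begin{equation}\label{eq:adm}
\sum_{v\in Y}\deg_v<\sum_{h\in\partial Y}\bar a_h\qquad\text{for all }\emptyset\ne Y\subsetneq\mathrm V(\Gamma).
\end{equation}
Here $\partial Y$ is the set of half-edges at $Y$ of the edges joining $Y$ to its complement.
\end{definition}

If $a_h$ jumps across a wall, then it jumps between some $s$ and $s+1$, and $\alpha_v-\alpha_{v'}=s\delta_e$ on the wall.

\begin{example}\label{ex:phi}
Let $\phi$ be nondegenerate. On each tropical curve there is a piecewise linear function with integer slopes, unique up to a constant, that twists $L$ into a $\phi$-stable bundle on a quasistable model, of degree $1$ on the exceptional components. Normalised to vanish at the marking $1$, it depends linearly on the edge lengths in each cone of a subdivision. See \cite{AbPa} and \cite[Section~4]{HMPPS}; one reduces to $d=0$ by translating $L$ and $\phi$ by $\cO(-d\sigma_1)$. The slope changes by one at an exceptional vertex, so the values of this function define a twist $\alpha^\phi$.

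Let $F$ be the corresponding torsion free sheaf. If $F$ fails to be locally free at $j$ of the $k_Y$ nodes on the boundary of $Y$, then the stability inequality $|\deg_YF-\phi_Y+j/2|<(k_Y-j)/2$ gives
\[
\sum_{v\in Y}\deg_v-\sum_{h\in\partial Y}\bar a_h=\deg_YF-(k_Y-j)<\phi_Y-k_Y/2 .
\]
Thus $\alpha^\phi$ is admissible whenever $\phi$ is small.
\end{example}

For any twist, define
\begin{equation}\label{eq:ch}
\ch(\alpha)_\tau=\sum_ve^{\alpha_v}\sum_{m\ge0}\frac{B_{m+1}(\ell)\kappa_{v,m}-\sum_{h\in P_v}B_{m+1}(a_h)\psi_h^m}{(m+1)!}.
\end{equation}
This is what the formula of Mumford and Chiodo \cite{Ch} gives for the twisted bundle, once the nodes are normalised. Replacing $a_h=s$ by $s+1$, and so $a_{h'}=1-s$ by $-s$, adds $e^{\alpha_{v'}-s\psi_{h'}}-e^{\alpha_v+s\psi_h}$. This vanishes when $\alpha_v-\alpha_{v'}=s\delta_e$. Together with the identity $B_m(1-a)=(-1)^mB_m(a)$, it shows that $\ch(\alpha)$ is a well-defined piecewise class. Set
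\[
c(\alpha)=\exp\Big(\sum_{m\ge1}(-1)^m(m-1)!\ch_m(\alpha)\Big),\qquad \mathbf e_t(\alpha)=\sum_{k\ge0}c_k(\alpha)\,t^{g-1-d-k}.
\]
Multiplying a Chern character by $e^y$ replaces $t$ by $t+y$ in the latter series. So, with $t_v=t+\alpha_v$ and $\chi_v=1-g_v+\ell\kappa_{v,0}-\sum_{h\in P_v}a_h$,
\begin{equation}\label{eq:euler}
\mathbf e_t(\alpha)_\tau=\prod_vt_v^{-\chi_v}\exp\Big(\sum_{m\ge1}\frac{B_{m+1}(\ell)\kappa_{v,m}-\sum_{h\in P_v}B_{m+1}(a_h)\psi_h^m}{m(m+1)(-t_v)^m}\Big).
\end{equation}

\begin{definition}\label{def:Z}
We set $\bZ^r(\phi)=\nu_*\,\Delta^{(r+1)}_{g-d+r}\,c(\alpha^\phi)\in\cS_{g,P}$.
\end{definition}

We now check that this extends the expression of \cite{PRvZ}. Let $\mathsf D$ be the sum of $c_1(L)$ and an integral combination of the components of the universal curve over the separating boundary divisors. Such a component defines a twist on the trivial subdivision: each edge $e$ of the given type contributes $\delta_e$ to $\alpha_v$ for the vertices $v$ on the side of that component. By linearity $\mathsf D$ defines a twist $\alpha^{\mathsf D}$. Theorem~1 of \cite{PRvZ} is the expansion of the left hand side below.

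\begin{lemma}\label{lem:GRR}
In the strata algebra, $\pi_*\big(e^{\mathsf D}\Td^\vee(\Omega^1_\pi)\big)=\ch(\alpha^{\mathsf D})$.
\end{lemma}

\begin{proof}
Let $F$ be the integrand. For a vertex $v$ and a leg $p$ at $v$ we have
\[
F_v(z)=e^{\alpha_v}\frac{ze^{\ell z}}{e^z-1},\qquad F_p=e^{\alpha_v}\frac{\psi_pe^{a_p\psi_p}}{e^{\psi_p}-1}.
\]
For an edge $(h,h')$ where $h$ has slope $s$, Mumford's nodal term gives
\[
F_h=F_{h'}=e^{\alpha_v+s\psi_h}\,\frac{\psi_h\psi_{h'}}{\psi_h+\psi_{h'}}\Big(\frac1{e^{\psi_h}-1}+\frac{e^{\psi_{h'}}}{e^{\psi_{h'}}-1}\Big).
\]
Since $\alpha_v+s\psi_h=\alpha_{v'}-s\psi_{h'}$, Lemma~\ref{lem:forget} yields \eqref{eq:ch} with $(a_h,a_{h'})=(s,1-s)$.
\end{proof}

\subsection{Pixton's formula}

Suppose $d=0$. A \emph{weighting} modulo $N$ of $\Gamma$ assigns $w_h\in\{0,\dots,N-1\}$ to each half-edge that is not a leg. We require that $w_h+w_{h'}\equiv0$ on each edge, and that the weights at $v$ add up to $\deg_v$ modulo $N$. Put $\eta=\frac12(\sum_pa_p^2\psi_p-\ell^2\kappa_1)$. The degree $g$ part of
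\[
e^{\eta}\sum_{\Gamma,w}\frac{N^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\prod_{e}\frac{e^{w_hw_{h'}\delta_e/2}-1}{\delta_e}
\]
is a polynomial in $N$ for large $N$, and $\DR$ is its constant term \cite[Section~1.1]{JPPZ}. A weighting of a contraction $\Delta$ has $N^{h^1(\Gamma)-h^1(\Delta)}$ lifts to $\Gamma$. By \eqref{eq:restr}, the restriction of the displayed class to $\Gamma$ is therefore
\begin{equation}\label{eq:pixton}
e^\eta\,N^{-h^1(\Gamma)}\sum_w\exp\Big(\frac12\sum_ew_hw_{h'}\delta_e\Big).
\end{equation}

We will use the following form of Pixton's divisibility result \cite[Appendix]{JPPZ}.

\begin{lemma}\label{lem:div}
Let $G$ be an oriented graph, possibly disconnected, and let $N>D+1$ be prime. Fix an interval of $N$ consecutive integers for each edge, and a residue modulo $N$ for each vertex. Let $b=(b_e)$ run over the vectors in the product of the intervals whose divergence at each vertex has the given residue. Then $\sum_bf(b)\in N^{h^1(G)}\Z_{(N)}$ for every $f\in\Z_{(N)}[b_e]$ of degree at most $D$.
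\end{lemma}

\begin{proof}
We may assume that all intervals are $[0,N-1]$, that $f=\prod b_e^{m_e}$, and that $G$ is connected. If the sum is nonempty, one vertex condition follows from the others. Impose the remaining ones using characters. The sum becomes $N^{1-|\mathrm V|}$ times a $\Z[\mu_N]$-combination of products $\prod_eS_{m_e}(\zeta_e)$, where $\zeta_e^N=1$ and $S_m(X)=\sum_{b=0}^{N-1}b^mX^b$. Now $S_m=(X\partial_X)^mS_0$, and $S_0\equiv(X-1)^{N-1}$ modulo $N$. So $S_m(\zeta_e)$ has $N$-adic valuation at least $1-m/(N-1)$. The sum has valuation at least $h^1(G)-D/(N-1)>h^1(G)-1$, and it is an integer.
\end{proof}

\section{Stationary phase classes}

\subsection{Graph sums and regularity}

Let $\cO$ be a $\Q$-subalgebra of a field $\cK$. A \emph{theory} consists of a finite set $I$ of colours and of the following data:
\begin{itemize}
\item the $\Q$-span $\sV$ of a basis of the $\cK[[z]]$-module $\cK[[z]]^I$; we put $\Lambda=\cO[[z]]\cdot\sV$;
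\item a symmetric tensor $\sK\in\sV\otimes\sV$ such that $(\sK_{\rho\rho'}(z,-z))_{\rho,\rho'\in I}$ is the identity matrix;
\item an element $\zeta\in\Lambda$ with $\zeta_\rho(0)\ne0$ for all $\rho\in I$.
\end{itemize}
For a vertex $v$ and $f_h\in\Lambda$, set
\begin{equation}\label{eq:vertex}
\omega_v\Big(\bigotimes_{h\in P_v}f_h\Big)=\sum_{\rho\in I}\zeta_\rho(0)^{-\kappa_{v,0}}\exp\Big(-\sum_{m\ge1}\kappa_{v,m}[z^m]\log\zeta_\rho\Big)\prod_{h\in P_v}f_{h,\rho}(\psi_h).
\end{equation}
Given $f=\bigotimes_pf_p$, place $f_p$ on the legs of $\Gamma$ and $\sK$ on its edges, and apply $\prod_v\omega_v$. The result is a sum over colourings of the vertices. The condition on $\sK$ makes this a compatible family, so it defines a class $\Omega(f)=\Omega_{g,P}(f)$ with coefficients in $\cK$.

A class is \emph{regular modulo} $\cI$ if its image in $\cK\otimes\cS/\cI$ lies in $\cO\otimes\cS/\cI$. Regularity is preserved by pushforwards, by multiplication with elements of $\cS$, and by any derivation of $\cK$ that preserves $\cO$. A theory is regular if all the classes $\Omega_{g,P}(f)$ are.

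The next lemma allows the edge tensors and the parameters to depend on the graph. Fix a derivation $\partial$ of $\cK$ preserving $\cO$, possibly zero. Take one variable $\partial_v$ for each vertex, and put
\[
M_\Gamma=\cO[\partial_v:v\in\mathrm V(\Gamma)]\otimes A_\Gamma\otimes\sV^{\otimes\mathrm H(\Gamma)},
\]
completed for the grading of $A_\Gamma$. For $c\colon\Gamma\to\Delta$, define $c^*\colon M_\Delta\to M_\Gamma$ by sending $\partial_w$ to $\sum_{c(v)=w}\partial_v$ and placing $\sK$ on each contracted edge. For $\theta\in\cO\otimes A_\Gamma$ and $f_v\in\sV^{\otimes P_v}$, define
\[
\ev\Big(\theta\prod_v\partial_v^{k_v}\otimes\bigotimes_vf_v\Big)=\theta\prod_v\partial^{k_v}\omega_v(f_v).
\]

\begin{lemma}\label{lem:glue}
Let $m_\Gamma\in M_\Gamma$ be a compatible family. Then the $\ev(m_\Gamma)$ are the restrictions of a class $\ev(m)$, which is a sum of terms
\begin{equation}\label{eq:terms}
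\xi_{\Delta*}\Big(\theta\cdot\bigotimes_v\partial^{k_v}\Omega_{g_v,P_v}(f_v)\Big),\qquad\theta\in\cO\otimes A_\Delta,\quad f_v\in\sV^{\otimes P_v}.
\end{equation}
If $m$ vanishes on an open set $U$, no graph $\Delta\in U$ is needed. In particular, $\ev(m)$ is regular if the theory is.
\end{lemma}

\begin{proof}
In each degree we are working in free $A_\Gamma$-modules. The proof of Lemma~\ref{lem:restr} thus writes $m$ as a sum of families $\Gamma\mapsto\sum_{c\colon\Gamma\to\Delta}c^*(n\prod\delta_e)$, with $n\in M_\Delta$ and $\Delta\notin U$. Take $n=\theta\prod\partial_v^{k_v}\otimes\bigotimes f_v$. By \eqref{eq:restr}, the definition of $\Omega$ and the Leibniz rule, $\ev$ sends this family to the restrictions of \eqref{eq:terms}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\cO=\C[[t-t_0]]$, and let $\cK$ be a finite extension of its fraction field. Consider theories $(\sV,\sK,\zeta)$ and $(\sV',\sK',\zeta')$ with the same colours. Suppose that $\sV'\subset\Lambda$, and that $\zeta'_\rho(0)/\zeta_\rho(0)-1$ has positive valuation for all $\rho$. If the first theory is regular modulo $\cI$, then so is the second.
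\end{lemma}

\begin{proof}
For $\gamma\in\Lambda$, let $\Omega^\varepsilon$ denote the classes of $(\sV,\sK,\zeta+\varepsilon\gamma)$. Apply Lemma~\ref{lem:forget} to $F=\psi_*\Omega^\varepsilon(f\otimes\gamma)$. Here $F_v(0)=F_h=0$, and $F_v(z)$ is obtained from $\Omega^\varepsilon(f)_\Gamma$ by inserting the factor $z\gamma/(\zeta+\varepsilon\gamma)$ at $v$. Hence
\begin{equation}\label{eq:translation}
\partial_\varepsilon\Omega^\varepsilon_{g,P}(f)=-\pi_*\big(\psi_*\,\Omega^\varepsilon_{g,P\cup\{*\}}(f\otimes\gamma)\big).
\end{equation}
By induction, all Taylor coefficients of $\Omega^\varepsilon(f)$ at $\varepsilon=0$ are regular. Take $\gamma=\zeta'-\zeta$. In each degree $\Omega^\varepsilon(f)$ is rational in $\varepsilon$, with denominators $1+\varepsilon\gamma_\rho(0)/\zeta_\rho(0)$. So its Taylor series converges at $\varepsilon=1$ in the complete field $\cK$. As $\cO\otimes\cS/\cI$ is closed, $(\sV,\sK,\zeta')$ is regular.

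Next, write $\sK'$ as an element of $\cO[[z,z']]\otimes\sV\otimes\sV$. Both $\sK$ and $\sK'$ give the identity matrix at $z'=-z$, so $\sK'\equiv\sK$ modulo $z+z'$. Placing $\sK'$ on all edges and elements of $\Lambda$ on the legs is therefore a compatible family. We conclude by Lemma~\ref{lem:glue}.
\end{proof}

Our theories come from Gaussian integrals. Let $\rho$ be a nondegenerate critical point of a function $W$, and fix a volume form $\mu$. We write $\br f_\rho(z)$ for the formal expansion at $\rho$ of
\[
(2\pi z)^{-1/2}\int f\,e^{-(W-W(\rho))/z}\mu .
\]
It is a power series in $z$ with constant term $f(\rho)H^{-1/2}$, where $H$ is the Hessian with respect to $\mu$. It obeys the usual rules for change of variable, integration by parts and differentiation in parameters. The sign of $H^{1/2}$ does not affect \eqref{eq:vertex}.

\begin{example}\label{ex:airy}
Take $W=y^3/3-sy$ and $\mu=dy$, so that $\rho=\pm\sqrt s$. For $a=0,1$ we have $\br{y^a}_\rho=(2\rho)^{-1/2}\rho^a\,\mathsf B_a(-z/576\rho^3)$, where
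\[
\mathsf B_0(T)=\sum_{m\ge0}\frac{(6m)!}{(2m)!(3m)!}(-T)^m,\qquad \mathsf B_1(T)=\sum_{m\ge0}\frac{1+6m}{1-6m}\frac{(6m)!}{(2m)!(3m)!}(-T)^m.
\]
The \emph{Airy theory} has $\sV=\Q\br1\oplus\Q\br y$, $\sK=\br1\otimes\br y+\br y\otimes\br1$ and $\zeta=\br1$. Its expansion in decorated graphs is the graph sum of \cite{PPZ}. For $A=(a_p)\in\{0,1\}^P$, the degree $k$ part of $\Omega(\bigotimes\br{y^{a_p}})$ is a nonzero constant times
\[
s^{(g-1+\sum a_p-3k)/2}\,\mathcal R^k_{g,A}.
\]
The class $\mathcal R^k_{g,A}\in\cS_{g,P}$ vanishes unless the exponent is an integer. The \emph{$3$-spin relations} are the $\mathcal R^k_{g,A}$ with negative exponent. So if $s$ is a nonzero element of the maximal ideal of $\C[[t-t_0]]$, the Airy theory is regular modulo $\cI$ if and only if $\cP\subset\cI$.
\end{example}

\subsection{The potential $W$}

From now on fix $N\ge1$, and take
\[
W=x^N/N+q/x-t\log x,\qquad\mu=dx/x,\qquad\cO=\Q[q^{\pm1},t],\qquad\partial=\partial_t ,
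\]
with $\cK$ an algebraic closure of $\Q(q,t)$. The colours are the $N+1$ roots $\rho$ of $x^{N+1}-tx-q$, and $H=N\rho^N+q/\rho$. Everything is homogeneous for the weights $1,N,N,N+1$ of $x,t,z,q$. Integration by parts gives
\begin{equation}\label{eq:rec}
\br{x^{a+N}}-q\br{x^{a-1}}=(t+az)\br{x^a}.
\end{equation}
We often drop the brackets. Let $\sV$ be spanned by $1,x,\dots,x^{N-1},x^N-t/2$. These form a basis, by the Vandermonde determinant. By \eqref{eq:rec}, every $x^a$ lies in $\cO[z]\cdot\sV$. For $a\in\Z$ define
\[
\sK_a=\sum_{b=a}^{a+N-1}x^b\otimes x^{N-b}+q\,x^{a-1}\otimes x^{-a}.
\]
Exchanging the factors turns $\sK_a$ into $\sK_{1-a}$. If the parameters are $(t,z)$ in the first factor and $(t',z')$ in the second, then \eqref{eq:rec} gives the key identity
\begin{equation}\label{eq:key}
\sK_{a+1}-\sK_a=\big(t-t'+a(z+z')\big)\,x^a\otimes x^{-a}.
\end{equation}
For $t=t'$, both $\sK_0$ and $\sK_1$ equal
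\[
\sK=\sum_{b=1}^{N-1}x^b\otimes x^{N-b}+(x^N-t/2)\otimes1+1\otimes(x^N-t/2)\in\sV\otimes\sV.
\]

\begin{lemma}
The triple $(\sV,\sK,\zeta=x^\ell)$ is a theory.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, the series $(\sK_a)_{\rho\rho'}(z,-z)$ does not depend on $a$. Each of its coefficients is $(\rho/\rho')^a$ times a polynomial in $a$. It therefore vanishes when $\rho\ne\rho'$.

Let $\rho=\rho'$. The constant term is $(N\rho^N+q/\rho)/H=1$. Since $z\partial_t\br{x^b}=\br{x^b\log(x/\rho)}$, applying $z\partial_t$ to our series amounts to differentiating the above polynomials in $a$, and gives zero. The coefficient of $z^m$ lies in $\Q[\rho^{\pm1},q,H^{-1}]$, so it is a function of $q$ alone, regular at $q=0$. It has weight $-mN$, and hence vanishes for $m>0$.
\end{proof}

We denote this theory by $\Omega^{N,\ell}$. The next statement is in substance a case of Janda's results \cite{Ja1,Ja2}; we include a proof in our normalisation.

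\begin{prop}\label{prop:janda}
The theory $\Omega^{N,\ell}$ is regular modulo $\cP$. Conversely, if $\Omega^{1,0}$ is regular modulo a system $\cI$, then $\cP\subset\cI$.
\end{prop}

\begin{proof}
The coefficients of $\Omega^{N,\ell}$ are symmetric in the roots, with denominators $\rho$ and $H$. Their only possible poles are thus along the discriminant. Fix $q=q_0\ne0$, and let $t_0$ be a zero of the discriminant. It suffices to prove regularity over $\C[[t-t_0]]$.

At $t_0$ there is one double root $x_0$, and the other roots are simple. Near $(x_0,t_0)$ there is a holomorphic coordinate $y$ with $W=y^3/3-s(t)y+u(t)$ \cite{CFU}. Here $s(t_0)=0$ and $s\not\equiv0$. Write a form $f\,dx/x$ as $(A_0+A_1y+(y^2-s)f_1)\,dy$. Integration by parts replaces the last term by $z\,\partial_yf_1\,dy$. Iterating, we find that at the two roots near $x_0$ the vector $\br f$ is a combination of the two Airy vectors, with coefficients in $\C[[t-t_0]][[z]]$. At a simple root, $\br f_\rho$ itself lies in this ring.

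Take the Airy theory, with $\zeta$ multiplied by the value of $x^{\ell-1}dx/dy$ at $(x_0,t_0)$. Add, for each simple root $\rho$, the theory $(\Q,\,1\otimes1,\,\br{x^\ell}_\rho)$ with one colour. The classes of this direct sum are the sums of those of the summands, so it is regular modulo $\cP$. Lemma~\ref{lem:compare} gives the first claim.

For $N=1$ there is no simple root, and the forms $dx/x$ and $dx$ give a basis modulo $y^2-s$. The two lattices $\Lambda$ are then equal, so Lemma~\ref{lem:compare} also applies in the other direction. We conclude by Example~\ref{ex:airy}.
\end{proof}

\subsection{Twisted graph sums}

Let $\alpha$ be a twist. On a chamber $\tau$, place $x^{a_p}$ on the legs and $\sK_{a_h}$ on each edge $(h,h')$, and evaluate the vertex $v$ at the parameter $t_v=t+\alpha_v$:
\begin{equation}\label{eq:twisted}
\Omega^{N}(\alpha)_\tau=\Big(\prod_ve^{\alpha_v\partial_t}\omega_v\Big)\Big(\bigotimes_px^{a_p}\otimes\bigotimes_e\sK_{a_h}\Big).
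\end{equation}

\begin{prop}\label{prop:twisted}
Formula \eqref{eq:twisted} defines a piecewise class. For every piecewise class $\beta$, the class $\nu_*(\beta\cdot\Omega^N(\alpha))$ is regular modulo $\cP$.
\end{prop}

\begin{proof}
Expand the insertion at each $h\in P_v$ in the basis of $\sV$, and substitute $(t_v,\psi_h)$ for $(t,z)$ in the coefficients. Multiply by $\exp(\sum_v\alpha_v\partial_v)$. This gives an element $m(\alpha)_\tau\in M_\Gamma$, and by Taylor's formula $\ev(m(\alpha)_\tau)$ is \eqref{eq:twisted}. In these coordinates \eqref{eq:key} reads
\[
\sK_{a+1}-\sK_a=(\alpha_v-\alpha_{v'}-a\delta_e)\,x^a\otimes x^{-a}.
\]
Hence $m(\alpha)_\tau$ is independent of the choice of the $a_h$, and satisfies (a). On a facet $\delta_e=0$ we have $\alpha_v=\alpha_{v'}$, so every $\sK_a$ reduces to $\sK$ there. This gives (b). Thus $\nu_*(\beta\,m(\alpha))$ is a compatible family. The map $\ev$ is $A_\Gamma$-linear, so it commutes with \eqref{eq:brion}. Now apply Lemma~\ref{lem:glue} and Proposition~\ref{prop:janda}.
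\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We expand \eqref{eq:twisted} at $q=0$ with $t$ invertible. By Proposition~\ref{prop:twisted}, the negative powers of $t$ then yield elements of $\cP$.

On a chamber $\tau$, consider the integer vectors $b=(b_h)$ with $b_p=a_p$ on the legs, and with
\[
a_h\le b_h<a_h+N,\qquad b_h+b_{h'}=N,\qquad\sum_{h\in P_v}b_h\equiv\ell\kappa_{v,0}\pmod N
\]
for all edges $(h,h')$ and vertices $v$. Put $n_v=g_v-1+\frac1N(\sum_{h\in P_v}b_h-\ell\kappa_{v,0})$, and define
\begin{equation}\label{eq:CN}
C_N(\alpha)_\tau=N^{g-h^1(\Gamma)}\sum_b\prod_vt_v^{n_v}\exp\Big(\sum_{m\ge1}\frac{B_{m+1}(\frac\ell N)\kappa_{v,m}-\sum_{h\in P_v}B_{m+1}(\frac{b_h}N)\psi_h^m}{m(m+1)(-t_v/N)^m}\Big).
\end{equation}
By \eqref{eq:euler} we have $C_1(\alpha)=\mathbf e_t(\alpha)$.

\begin{lemma}\label{lem:q}
If $\alpha$ is admissible, then $\Omega^N(\alpha)$ contains no negative power of $q$, and
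\[
[q^0]\,\Omega^N(\alpha)=C_N(\alpha)+C_\infty(\alpha).
\]
Here $C_\infty(\alpha)$ is independent of $N$, and vanishes if $d<0$.
\end{lemma}

\begin{proof}
As $q\to0$ there are $N$ \emph{large} roots, tending to the $N$-th roots of $t$, and one \emph{small} root $-q/t+\cdots$. At a large root, $\br{x^b}$ is a power series in $q$. At $q=0$ the substitution $X=x^N/N$ turns it into a Gamma integral, and Stirling's series gives
\begin{equation}\label{eq:stirling}
\br{x^b}_\rho\big|_{q=0}=\frac{\rho^b}{\sqrt{Nt}}\exp\Big(-\sum_{m\ge1}\frac{B_{m+1}(b/N)\,z^m}{m(m+1)(-t/N)^m}\Big).
\end{equation}
At the small root use $y=q/x$, so that $W=y+t\log y+(q/y)^N/N$ up to a constant. Then $\br{x^b}=q^b\br{y^{-b}}$, where $\br{y^{-b}}$ is an invertible power series in $q$ and $z$. Its value at $q=0$ is independent of $N$.

Fix a colouring, and let $Y$ be the set of vertices with the small colour. By \eqref{eq:key} we may use $a_h=\bar a_h$ for all $h\in\partial Y$. We bound the order in $q$ of each factor.
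\begin{itemize}
\item A vertex $v\in Y$ and its legs have total order $-\ell\kappa_{v,0}+\sum a_p=-\deg_v$. The other vertices and legs have order $0$.
\item An edge with no end in $Y$ has order at least $0$, and only the terms $x^b\otimes x^{N-b}$ attain it.
\item An edge with both ends in $Y$ has order at least $0$, and only the term $q\,x^{a_h-1}\otimes x^{-a_h}$ attains it.
\item An edge containing $h\in\partial Y$ has order at least $\bar a_h$.
\end{itemize}
The colouring thus has order at least $\sum_{\partial Y}\bar a_h-\sum_Y\deg_v$. By \eqref{eq:adm}, this is positive unless $Y=\emptyset$ or $Y=\mathrm V(\Gamma)$.

For $Y=\mathrm V(\Gamma)$ the order is $-d\geq0$, and the leading term is independent of $N$. We let $C_\infty(\alpha)$ be the coefficient of $q^0$. For $Y=\emptyset$ we insert \eqref{eq:stirling}. The sum over the $N$ large roots at $v$ imposes the congruence at $v$, and leaves the factor $N^{g_v}t_v^{n_v}$. This is \eqref{eq:CN}.
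\end{proof}

Taking $N=1$ shows that $C_\infty(\alpha)$ is a piecewise class, hence so is every $C_N(\alpha)$. Suppose now that $d=0$. Then $\sum n_v=g-1$, so $C_N(\alpha)=\sum_kC_N^k(\alpha)\,t^{g-1-k}$ with $C_N^k(\alpha)$ of degree $k$. The next lemma shows that the twist disappears after pushing forward and reducing modulo $N$.

\begin{lemma}\label{lem:modN}
Let $d=0$ and let $\alpha$ be admissible. For all large primes $N$, the class $\nu_*C^g_N(\alpha)$ is $N$-integral and congruent to $\DR$ modulo $N$.
\end{lemma}

\begin{proof}
It suffices to compare the restrictions to each $\Gamma$. We work in degrees at most $g$. For large $N$, the forms $y_{\tau,i}$ are $N$-integral and nonzero modulo $N$. By Gauss's lemma, \eqref{eq:brion} then preserves $N$-integrality.

Setting $t=1/N$ in \eqref{eq:CN} gives $\sum_kN^{k-g}C^k_N(\alpha)_\tau=N^{-h^1(\Gamma)}\sum_be^{\Psi(b)}$, where
\[
\Psi(b)=\sum_v\Big(n_v\log(1+N\alpha_v)+\sum_{m\ge1}(-N^2)^m\,\frac{B_{m+1}(\frac\ell N)\kappa_{v,m}-\sum_{h}B_{m+1}(\frac{b_h}N)\psi_h^m}{m(m+1)(1+N\alpha_v)^m}\Big).
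\]
Eliminate one variable on each edge using $b_{h'}=N-b_h$. In each degree, $\Psi$ is then a polynomial in $N$ and the $b_h$. At $N=0$ it agrees with $\eta+E(b)$, where
\[
E(b)=\frac12\sum_eb_hb_{h'}\delta_e+\sum_v\alpha_v\Big(\sum_{h\in P_v\setminus P}\Big(b_h-\frac N2\Big)-\deg_v\Big).
\]
By Lemma~\ref{lem:div}, both sides of the following congruence are $N$-integral, and
\begin{equation}\label{eq:cong}
\sum_kN^{k-g}C^k_N(\alpha)_\tau\equiv e^\eta N^{-h^1(\Gamma)}\sum_be^{E(b)}\pmod N.
\end{equation}

On each chamber, reduction modulo $N$ is a bijection from the vectors $b$ to the weightings $w$. Write $E_w=E(b)$. Raising $a_h$ from $s$ to $s+1$ changes the lift of $w$ only if $b_h=s$, and then it adds $N(\alpha_v-\alpha_{v'}-s\delta_e)$ to $E(b)$. So $E_w$ satisfies (a) on $\mathsf C_\Gamma$. Its restriction to a face is the same function for the contracted graph and the induced weighting. By the congruences defining $b$,
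\[
E_w=\frac12\sum_ew_hw_{h'}\delta_e+Nu_w,
\]
where $u_w$ is piecewise linear and $N$-integral. The pushforward of the right hand side of \eqref{eq:cong} is therefore
\begin{equation}\label{eq:pushed}
e^\eta N^{-h^1(\Gamma)}\sum_w\exp\Big(\frac12\sum_ew_hw_{h'}\delta_e\Big)\,\nu_*e^{Nu_w}.
\end{equation}

Consider a monomial of $\nu_*e^{Nu_w}$ involving exactly the variables $\delta_e$ for $e$ in a nonempty set $A$. Let $\Gamma_A$ be obtained by contracting all the other edges. The coefficient of the monomial is divisible by $N^{|A|}$, because its degree is at least $|A|$. By Lemma~\ref{lem:brion} the coefficient can be computed on $\Gamma_A$, so it depends only on $w|_A$. Fix $w|_A$ and apply Lemma~\ref{lem:div} to the graph $\Gamma\setminus A$, noting that $w_hw_{h'}=w_h(N-w_h)$. The contribution of our monomial to \eqref{eq:pushed} has valuation at least
\[
|A|+h^1(\Gamma\setminus A)-h^1(\Gamma)=|A|-h^1(\Gamma_A)=|\mathrm V(\Gamma_A)|-1.
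\]
This is positive unless $\Gamma_A$ has one vertex. In that case all edges of $\Gamma_A$ are loops, so $a_h\in\{0,1\}$ on them and $b_hb_{h'}=w_hw_{h'}$. The coefficient of $\alpha_v$ in $E(b)$ is $-d=0$. Hence $u_w=0$ on that face, and the monomial does not occur.

So \eqref{eq:pushed} is congruent to \eqref{eq:pixton}. The degree $g$ part of \eqref{eq:pixton} is a polynomial in $N$ with constant term $\DR_\Gamma$.
\end{proof}

\begin{prop}\label{prop:main}
Let $\alpha$ be an admissible twist.
\begin{enumerate}
\item If $d<0$, then $\nu_*(\beta\cdot c_k(\alpha))\in\cP$ for all $k\ge g-d$ and all piecewise classes $\beta$.
\item If $d=0$, then $\nu_*c_g(\alpha)-\DR\in\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:twisted}, the class $[q^0]\,\nu_*(\beta\,\Omega^N(\alpha))$ is a polynomial in $t$ modulo $\cP$. For $d<0$ and $N=1$ it equals $\nu_*(\beta\,\mathbf e_t(\alpha))$, by Lemma~\ref{lem:q}. This proves (1).

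For $d=0$, take $\beta=1$ and subtract the case $N=1$ from the general one. The term $C_\infty(\alpha)$ cancels, and the coefficient of $t^{-1}$ gives
\[
\nu_*C_N^g(\alpha)-\nu_*c_g(\alpha)\in\cP\qquad\text{for all }N\ge1.
\]
Let $\lambda$ be a rational linear form on the degree $g$ part of $\cS_{g,P}$ that vanishes on $\cP$. By Lemma~\ref{lem:modN}, the rational number $\lambda(\nu_*c_g(\alpha)-\DR)$ is divisible by all large primes. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The twist $\alpha=\alpha^\phi$ is admissible by Example~\ref{ex:phi}. The case $r=d=0$ is Proposition~\ref{prop:main}(2). If $d<0$, all entries in the first row of the determinant have degree at least $g-d$. We expand along that row and use Proposition~\ref{prop:main}(1).

Finally, let $d=0$ and $r\ge1$. The twist $\alpha$ is also admissible for $L(-\sigma_1)$. Passing to this bundle subtracts $e^y$ from \eqref{eq:ch}, where $y=\alpha_v+a_1\psi_1$ and $v$ carries the marking $1$. So $\nu_*(\beta(c_{k+1}+yc_k))\in\cP$ for all $k\ge g$. Add $y$ times the second row of the determinant to the first, and expand as before.
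\end{proof}

We can now answer the questions of \cite[Section~4.3]{PRvZ} in their original form.

\begin{corollary}\label{cor:question}
Let $d=0$, and let $\mathsf D$ be the modification of $c_1(L)$ that has degree zero on both sides of every separating node. Expand $c_g(-R^\bullet\pi_*\cO(\mathsf D))$ by Grothendieck--Riemann--Roch. Then the relation
\[
c_g(-R^\bullet\pi_*\cO(\mathsf D))=\DR
\]
is a linear combination of Pixton's relations on $U(\phi)$, for every small nondegenerate $\phi$, and in particular on curves of compact type. If $L=\cO(\sigma_i-\sigma_j)$, the same holds on all of $\M_{g,P}$.
\end{corollary}

\begin{proof}
We normalise $\mathsf D$ so that $\alpha^{\mathsf D}$ vanishes at the marking $1$; this does not change $c_g=[t^{-1}]\mathbf e_t$. The substack $U(\phi)$ is the locus where $\mathsf D$ is $\phi$-stable \cite[Proposition~6.4]{KP}. On its graphs we have $\alpha^\phi=\alpha^{\mathsf D}$, by uniqueness. By Lemmas~\ref{lem:GRR} and~\ref{lem:restr}, the left hand side differs from $\bZ^0(\phi)$ by decorated graphs outside $U(\phi)$. Now apply Theorem~\ref{thm1}.

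Let $L=\cO(\sigma_i-\sigma_j)$, and cut a stable graph along its separating edges. On each piece met by a path from $i$ to $j$, the multidegree of $\mathsf D$ is the vertex of entry minus the vertex of exit. It is zero on the other pieces. A piece that contributes $1$ to $\deg_Y\mathsf D$ contains at least two of the edges leaving $Y$. So $\deg_Y\mathsf D\le k_Y/2<k_Y$, which says that $\alpha^{\mathsf D}$ is admissible. Proposition~\ref{prop:main}(2) applies.
\end{proof}

\begin{example}
We check the argument on $\M_{1,1}$ with $L=\cO$ and $\alpha=0$. Since $\sum_{b=0}^{N-1}B_2(b/N)=1/(6N)$, formula \eqref{eq:CN} gives
\[
C^1_N=-\frac{N^2}{12}(\kappa_1-\psi_1)-\frac1{12}\delta_{\mathrm{irr}}.
\]
At $N=1$ this is Mumford's expression for $-\lambda_1$. At $N=0$ it is $\DR$. The two differ by a multiple of the relation $\kappa_1=\psi_1$.

In general, $\bZ^0(\phi)-\DR$ is a nonzero element of the strata algebra for every $g\ge1$. Indeed, the coefficients of $(-\kappa_1/2)^g/g!$ in the two terms are $B_2(\ell)^g$ and $\ell^{2g}$.
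\end{example}

\section{Recovering Pixton's relations}\label{sec:converse}

Let $\cB$ be the smallest system of ideals containing $\bZ^0(\phi)$ for all $L$ of negative degree and all small nondegenerate $\phi$. By Theorem~\ref{thm1} we have $\cB\subset\cP$. By Proposition~\ref{prop:janda}, Theorem~\ref{thm2} will follow once we show that $\Omega=\Omega^{1,0}$ is regular modulo $\cB$.

In this section $N=1$ and $\ell=0$. For $a=(a_p)$ write $x^a=\bigotimes x^{a_p}$, $a_S=\sum_{p\in S}a_p$ and $|a|=a_P=-d$. Give $t$ and $q$ the weights $1$ and $2$. By homogeneity,
\begin{equation}\label{eq:weight}
\text{the degree $k$ part of \eqref{eq:twisted} has weight }g-1+|a|-k .
\end{equation}

\subsection{Genus zero}

\begin{lemma}\label{lem:genus0}
The quotient $\cS_{0,P}/\cB_{0,P}$ is the Chow ring of $\M_{0,P}$.
\end{lemma}

\begin{proof}
Let $\sum m_p=0$, and take $a_1=m_1+1$ and $a_p=m_p$ otherwise. Choose $\phi$ close to the multidegree of $\cO(-\sigma_1)$. An edge cutting off a set $S\not\ni1$ then has slope $m_S$ on the side of the marking $1$. The functions $\alpha_v$ are linear in $m$, and the $\chi_v$ are constant. By \eqref{eq:ch}, the class $\bZ^0(\phi)=-\ch_1$ is a polynomial in $m$ with quadratic part
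\[
\frac12\Big(\sum_pm_p^2\psi_p-\sum_{S\not\ni1}m_S^2\,\delta_{0,S}\Big).
\]
This quadratic form therefore takes values in $\cB$. Polarise it at $e_i-e_j$ and $e_i-e_k$. We find that, modulo $\cB$, the class $\psi_i$ is the sum of the boundary divisors separating $i$ from $j$ and $k$.

It follows that all $\psi$ classes, and then all $\kappa_m=\pi_*\psi_*^{m+1}$, can be replaced by undecorated trees. So the quotient is generated by boundary divisors. Comparing two expressions for $\psi_i$ gives Keel's linear relations, and disjoint divisors already have product zero in $\cS_{0,P}$. The quotient surjects onto the Chow ring, so we conclude by Keel's presentation \cite{Ke}.
\end{proof}

In particular $\cB=\cP$ in genus $0$.

\subsection{A divisor equation}

Let $g\ge1$. A \emph{rational tail} of a stable graph is a subgraph of genus $0$ cut off by one edge. Removing the maximal rational tails leaves the \emph{core} $\Gamma$, whose legs are indexed by the blocks of a partition $\Pi$ of $P$.

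Let $\alpha^\flat$ be the twist that vanishes on the core, and that has slope $a_S$ on the core side of each edge cutting off a rational tail with markings $S$. It gives $L$ degree zero on every vertex of every rational tail. Write $\Omega^\flat(a)$ for the class \eqref{eq:twisted} of this twist.

For $f\in\cS_{g,P}$, define
\[
f_{\Gamma,\Pi}\in A_\Gamma\otimes\bigotimes_{S\in\Pi,\ |S|\ge2}A^\bullet(\M_{0,S\cup\{\bullet\}})
\]
by pulling back along the clutching morphism, discarding the boundary terms on the core, and mapping the other factors to their Chow rings.

If all $f_{\Gamma,\Pi}$ vanish, then $f\in\cB$. To see this, group the terms of $f$ according to their core and partition. By Lemma~\ref{lem:genus0}, we can discard the groups whose coefficient vanishes in the above tensor product. Among the others, take $\Gamma$ with the fewest edges, and then $\Pi$ with the most blocks. Then $f_{\Gamma,\Pi}$ is, up to a nonzero constant, that coefficient times a product of classes $-\psi_h-\psi_{h'}$. These are not zero divisors, a contradiction.

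\begin{lemma}\label{lem:tails}
We have $\Omega^\flat(a)_{\Gamma,\Pi}=\Omega\big(\bigotimes_{S\in\Pi}x^{a_S}\big)_\Gamma\otimes1$.
\end{lemma}

\begin{proof}
Let $s=a_S$. The edge leading to the tail $S$ carries $\sK_s=x^s\otimes x^{1-s}+q\,x^{s-1}\otimes x^{-s}$. Up to a shift of $t$, the tail contributes a twisted class \eqref{eq:twisted} of genus $0$, with $a_\bullet=1-s$ or with $a_\bullet=-s$. The twisted multidegrees are those of $\cO(-\sigma_\bullet)$ and of $\cO$, so both twists are admissible. By Proposition~\ref{prop:twisted} and Lemma~\ref{lem:q}, both classes are polynomials in $q$ and $t$ in the Chow ring. By \eqref{eq:weight}, their degree $k$ parts have weights $-k$ and $-1-k$. So the second class vanishes. The first is a constant, which equals $1$ by Lemma~\ref{lem:q}.
\end{proof}

\begin{lemma}\label{lem:divisor}
We have $\partial_q\Omega^\flat(a)\equiv\pi_*\Omega^\flat(a,-1)$ modulo $\cB$.
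\end{lemma}

\begin{proof}
We compare the restrictions to $(\Gamma,\Pi)$. Let $F=\Omega^\flat(a,-1)$. By Lemma~\ref{lem:tails}, the terms where $*$ lies on a tail are multiples of $\pi_*1=0$. For the vertices of the core we use Lemma~\ref{lem:forget}, together with
\begin{equation}\label{eq:dq}
z\,\partial_q\br{x^b}_\rho=\rho^{-1}\br{x^b}_\rho-\br{x^{b-1}}_\rho .
\end{equation}

The series $F_v(z)$ is obtained by inserting the factor $\br{x^{-1}}/\br1=\rho^{-1}-z\,\partial_q\log\br1$ at $v$. So the $\kappa$ terms of Lemma~\ref{lem:forget} give the derivative of the vertex factor in \eqref{eq:vertex}, and $F_v(0)$ is obtained by inserting $\rho^{-1}$.

If $h$ is the leg indexed by $S$, then by Lemma~\ref{lem:tails} the class $F_h$ is obtained by replacing $x^{a_S}$ with $x^{a_S-1}$. By \eqref{eq:dq}, the term $(F_v(0)-F_h)/\psi_h$ is the derivative of this leg factor.

Finally, consider an edge $(h,h')$ of the core. It carries $\sK=x\otimes1+1\otimes x-t\,(1\otimes1)$. At $z=0$, this tensor is inverse to the pairing $\sum_\rho f(\rho)f'(\rho)/H$ on the algebra $\cO[x]/(x^2-tx-q)$. So the new trivalent vertex acts on one factor of $\sK$ as multiplication by $x^{-1}$ in this algebra, written in the basis $1,x$. The formulas $x^{-1}\cdot1=(x-t)/q$ and $x^{-1}\cdot x=1$ also hold exactly for the expansions, by \eqref{eq:rec}. Hence $F_h=F_{h'}$ is obtained by replacing $\sK$ with
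\[
(x^{-1}\otimes1)\,\sK=1\otimes1+q\,x^{-1}\otimes x^{-1}=(1\otimes x^{-1})\,\sK .
\]
By \eqref{eq:dq}, the terms for $h$ and $h'$ add up to the derivative of the edge factor. The Leibniz rule completes the proof.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We show by induction on $g$ that $\Omega_{g,P}$ is regular modulo $\cB$ for all $P$. For $g=0$ this follows from Lemma~\ref{lem:genus0} and Proposition~\ref{prop:janda}. Let $g\ge1$, and suppose first that $P\ne\emptyset$. We expand in $\Q[t^{\pm1}]((q))$ and write $\Res=[t^{-1}]$. All congruences are modulo $\cB$.

\smallskip
\emph{Step 1. If $|a|>0$, then $\Res\,[q^j]\,\Omega^\flat(a)\equiv0$ for all $j<|a|$.}

Twist $\cO(d\sigma_1)$ so that it has degree zero on rational tails. Its multidegree is a stability condition, equal to $d<0$ on one vertex of the core and to zero elsewhere. A nearby nondegenerate $\phi$ is small, and $\alpha^\phi$ has the same slopes as $\alpha^\flat$ on all graphs that have a vertex of genus $g$. These graphs form an open set $U$. Add one piecewise linear function to all the $\alpha^\phi_v$, so that the two twists agree at the marking $1$. This only shifts $t$, so it does not change $\Res\mathbf e_t=c_{g-d}$.

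The compatible family $\nu_*m(\alpha^\phi)-m(\alpha^\flat)$ now vanishes on $U$. By Lemma~\ref{lem:glue} and the induction hypothesis, $\nu_*\Omega^1(\alpha^\phi)-\Omega^\flat(a)$ is regular modulo $\cB$. By Lemma~\ref{lem:q}, the first term has no negative powers of $q$, and the residue of its constant term is $\bZ^0(\phi)\in\cB$. This proves the claim for $j\le0$. For $0<j<|a|$, apply the case $j=0$ to $(a,-1,\dots,-1)$ with $j$ new markings, and push forward using Lemma~\ref{lem:divisor}.

\smallskip
\emph{Step 2. If $|a|>g$, then $\Res\Omega^\flat(a)\equiv0$.}

By \eqref{eq:weight}, the monomial $q^jt^{-1}$ occurs only if $2j\le g+|a|$. Then $j<|a|$, and Step~1 applies.

\smallskip
\emph{Step 3. The classes $\Omega_{g,P}(f)$ are regular modulo $\cB$.}

We use induction on $|P|$. By Lemma~\ref{lem:glue}, the difference $\Omega^\flat(a)-\Omega(x^a)$ is a sum of terms \eqref{eq:terms} with at least one edge. Each vertex of such a graph has genus less than $g$, or has genus $g$ and between $1$ and $|P|-1$ half-edges. The difference is therefore regular, and $\Res\Omega(x^a)\equiv0$ for $|a|>g$.

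By \eqref{eq:rec} we have $tx^{b}=x^{b+1}-qx^{b-1}-bzx^{b}$. Using this at the marking $1$ gives
\[
\Res\big(t^i\,\Omega(x^a)\big)\equiv0\qquad\text{whenever }|a|>g+i .
\]
Every $x^b$ lies in $\cO[z]\cdot\sV$, and $\cS_{g,P}/\cB_{g,P}$ is finite-dimensional. So there is an integer $M$, independent of $a$, such that $(t^2+4q)^M\Omega(x^a)$ is regular. Our expansion coincides with the expansion at $t=\infty$. A rational function of $t$ with monic denominator of degree $2M$ is a polynomial as soon as the coefficients of $t^{-1},\dots,t^{-2M}$ vanish. Hence $\Omega(x^a)$ is regular for $|a|\ge g+2M$. By \eqref{eq:rec}, any two consecutive powers of $x$ generate $\Lambda$. Applying this at the marking $1$ removes the condition on $|a|$.

\smallskip
It remains to treat $P=\emptyset$ and $g\geq2$. Here \eqref{eq:translation} with $\gamma=\zeta$ gives $(2g-2)\Omega_{g,\emptyset}=\pi_*(\psi_*\Omega_{g,\{*\}}(1))$, which is regular. This completes the induction.
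\end{proof}

\section{Open problems}

\subsection{Does degree zero suffice?}
Theorem~\ref{thm2} uses the relations of negative degree. The relations $\bZ^0(\phi)=\DR$ all have codimension $g$, but their restrictions to the boundary give relations of higher codimension in lower genus. It would be interesting to know whether these, together with the relations of genus zero, already generate $\cP$.

\subsection{Positive degree}
For $d>0$ the mixed colourings in Lemma~\ref{lem:q} need not vanish. Proposition~\ref{prop:twisted} still applies, and gives relations between Brill--Noether classes on $\M_{g,P}$ and on its strata. We do not know whether $\bZ^r(\phi)$ lies in $\cP$ for every $r$, $d$ and $\phi$ such that the Brill--Noether locus is empty.

\end{document}
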